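\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\F{\mathbb F}
\def\la{\langle}
\def\ra{\rangle}
\def\g{\gamma}
\def\Om{\Omega}
\def\bN{\bar N}
\def\no{\noindent}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Primitive $p$-exceptional groups]{A short proof of the classification of primitive $p$-exceptional linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of $GL_n(p)$ is $p$-exceptional if its order is a multiple of $p$ and none of its orbit lengths on vectors is. Giudici, Liebeck, Praeger, Saxl and Tiep classified the primitive groups with this property. We give a shorter proof, which needs no machine computation beyond that in the published results it quotes. An elementary multiplicity one lemma replaces most of the analysis of tensor products and subfields, explicit vectors control the extraspecial case, and one divisibility test removes most of the small modules for quasisimple groups.
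\end{abstract}

\maketitle

\section{Introduction}

Several classical theorems describe the finite linear groups whose orbits on vectors are restricted in some way. Hering \cite{Her} listed the groups with one orbit on nonzero vectors, and Passman \cite{Pas} the soluble groups for which these orbits have a common length. The work of Gluck and Wolf \cite{GW} on Brauer's height zero conjecture led to the following arithmetic condition.

\vspace{2mm}
\no {\bf Definition } Let $p$ be a prime and $V=\F_p^n$. A group $G\le GL(V)$ is $p$-{\it exceptional} if $|G|$ is a multiple of $p$, while every orbit of $G$ on $V$ has length prime to $p$.

\vspace{2mm}
Thus the Sylow $p$-subgroups are nontrivial, and each vector is fixed by one of them. The primitive examples were determined by Giudici, Liebeck, Praeger, Saxl and Tiep \cite[Theorem 1]{GLPST}, and their result underlies the general Gluck--Wolf theorem of Navarro and Tiep \cite{NT}. Our purpose is to prove it again. Below, the {\it deleted permutation module} for a subgroup of $S_c$ is the space of vectors in $\F_p^c$ with coordinate sum zero, modulo its constant vectors.

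\begin{theorem}\label{main}
If $G\le GL(V)=GL_n(p)$ is irreducible, primitive and $p$-exceptional, then it falls under one of these cases:
\begin{enumerate}
\item[\rm (i)] $G$ has a single orbit on the set $V^\sharp$ of nonzero vectors;
\item[\rm (ii)] $G\le \Gamma L_1(p^n)$, as described in Lemma $\ref{onedim}$;
\item[\rm (iii)]
\begin{enumerate}
\item[\rm (a)] $p=2$, $G=A_c$ or $S_c$, $V$ is the deleted permutation module, and $(c,n)=(2^a-1,c-1)$ or $(2^a-2,c-2)$;
\item[\rm (b)] $SL_2(5)\trianglelefteq G<\Gamma L_2(9)<GL_4(3)$, with orbit lengths $1,40,40$;
\item[\rm (c)] $L_2(11)\trianglelefteq G<GL_5(3)$, and $\pm G$ has orbit lengths $1,22,110,110$;
\item[\rm (d)] $M_{11}\trianglelefteq G<GL_5(3)$, with orbit lengths $1,22,220$;
\item[\rm (e)] $G=M_{23}<GL_{11}(2)$, with orbit lengths $1,23,253,1771$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The sign in (c) is a small correction to \cite{GLPST}: the group $L_2(11)$ itself has orbit lengths $1,11,11,55,55,110$.

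The original proof, which is the only one we know of, works through the classes of Aschbacher \cite{Asch}. Tensor products and subfields receive classification theorems of their own. The extraspecial and almost simple cases rest on \textsc{Magma} calculations, some of which inspect thousands of subgroups. We make three changes.

First, a $p$-exceptional group cannot act on a direct sum of several copies of one module (Lemma \ref{mult}). Hence every normal subgroup of order divisible by $p$ is irreducible. Outside $\Gamma L_1(p^n)$, this leaves either an irreducible quasisimple group or a nonabelian normal $p'$-subgroup $N$. Subfields never have to be considered.

Second, in the latter case the hypothesis passes to a single irreducible $N$-module. There we write down vectors whose stabilisers must preserve a set of tensor factors, or an isotropic subspace of $N/Z(N)$.

Third, for a quasisimple group, the greatest common divisor of the $p'$-indices of the maximal subgroups divides the number of $1$-spaces. This test does not require the module to be constructed, and it usually does not require it to be identified. For Sylow subgroups of order $p$, the Green correspondence plays a similar role.

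The proof still depends on the classification of finite simple groups, and it ends with a finite check against published tables. The generation theorems and tables that we quote are specified in Theorem \ref{gen} and Section \ref{c9}; some of them were obtained with computers. We use no result of \cite{GLPST}, nor the classifications of modules without regular orbits in \cite{FMOW,FOS,Lee}.

We do reuse ideas from \cite{GLPST}: the count in Lemma \ref{count} and its combination with generation theorems, the use of tensor rank, and the argument in defining characteristic. Lemma \ref{mult} isolates a step from the subfield section of that paper. The divisibility test systematises its device of finding an element that fixes a vector, and Lemma \ref{split} explains several of the orbits used in its computations. Lemma \ref{HH} is a calculation in the manner of Hall and Higman \cite{HH}, and Lemma \ref{families} adapts the method of Landazuri and Seitz \cite{LS}.

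Section \ref{prel} contains the reduction. Normal $p'$-subgroups are treated in Sections \ref{tensor} and \ref{c6}, and quasisimple groups in Sections \ref{c9}--\ref{lie}. Theorem \ref{main} is assembled in Section \ref{final}.

\vspace{2mm}
\no {\bf Notation:} A {\it point} is a $1$-dimensional subspace, and a $p'$-{\it action} is an action with all orbit lengths prime to $p$. For a $p$-subgroup $Q$ of $X$, put $\nu_X(Q)=|X:N_X(Q)|$. If $Q$ acts linearly on a space $U$ of characteristic $p$, then $\g(Q)$ is the codimension of $C_U(Q)$. We write $\nu_X(t)$ and $\g(t)$ when $Q=\la t\ra$, and identify $p$-subgroups of $PGL(U)$ with their unipotent lifts. Finally, $J_a$ is a unipotent Jordan block of size $a$.

\section{Preliminaries}\label{prel}

\begin{lemma}\label{basic}
Suppose that $X$ has a $p'$-action on $\Om$.

{\rm (i)} So does each subnormal subgroup of $X$.

{\rm (ii)} If $\omega\in\Om$ and $X_\omega\le H\le X$, then each $p$-subgroup of $H$ fixes an element of $\omega^H$.
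\end{lemma}

\begin{proof}
The orbits of a normal subgroup inside one $X$-orbit have equal lengths, giving (i). For (ii), $|\omega^H|$ divides $|\omega^X|$.
\end{proof}

\begin{lemma}\label{count}
Suppose that $X\le P\Gamma L_d(q)$ has a $p'$-action on points, where $q$ is a power of $p$.

{\rm (i)} If $1\ne Q\le X\cap PGL_d(q)$ is a $p$-group, then $q^{\g(Q)}<\nu_X(Q)$.

{\rm (ii)} If $t\in X\setminus PGL_d(q)$ has order $p$, then $q=q_0^p$ and
\[
\nu_X(t)\ge \frac{(q^d-1)(q_0-1)}{(q-1)(q_0^d-1)}\ge \tfrac12(q/q_0)^{d-1}.
\]
\end{lemma}

\begin{proof}
Every point is fixed by a conjugate of the given subgroup. The fixed points of $Q$ are the points of its fixed space. Those of $t$ are the points of an $\F_{q_0}$-form of $\F_q^d$, by Hilbert's Theorem 90.
\end{proof}

\begin{lemma}\label{mult}
Let $G\le GL(V)$ be $p$-exceptional, and suppose that $V$ is a direct sum of copies of a module $U$. Then $V=U$.
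\end{lemma}

\begin{proof}
Otherwise $G$ has a $p'$-action on $U\oplus U$. An element $t$ of order $p$ is nontrivial on $U$, so it acts as $J_2$ on some plane $\la u_1,u_2\ra\le U$. The stabiliser $H$ of this plane contains $t$ and the stabiliser of $(u_1,u_2)$. By Lemma \ref{basic}(ii), $t$ fixes a basis of the plane, which is absurd.
\end{proof}

By an $r$-group of {\it symplectic type} we mean $r^{1+2m}$ of exponent $r$ (for an odd prime $r$), $2^{1+2m}_\pm$ or $4\circ 2^{1+2m}$. For such a group $N$, commutation makes $\bN=N/Z(N)$ a symplectic space of dimension $2m$ over $\F_r$.

\begin{prop}\label{red}
Let $G$ be as in Theorem $\ref{main}$. Then one of the following occurs.

{\rm (a)} $G\le\Gamma L_1(p^n)$.

{\rm (b)} $G$ has a normal quasisimple subgroup that is irreducible and $p$-exceptional.

{\rm (c)} $G$ has a normal $p'$-subgroup $N$ that is either a central product of quasisimple groups or of symplectic type. Moreover $N/Z(N)$ is a chief factor of $G$, and $C_G(N)$ is a $p'$-group.
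\end{prop}

\begin{proof}
By primitivity, normal subgroups of $G$ act homogeneously. So by Lemmas \ref{basic}(i) and \ref{mult}, a normal subgroup of order divisible by $p$ is irreducible, and hence has cyclic centraliser.

Let $Z$ be a maximal abelian normal subgroup; it is a cyclic $p'$-group. If $C_G(Z)=Z$, then $Z$ is irreducible and (a) holds \cite[\S2]{MW}. Otherwise choose $N\trianglelefteq G$ minimal subject to $N\le C_G(Z)$ and $N\not\le Z$. Then $N$ is nonabelian, $Z(N)=N\cap Z$, and $N/Z(N)$ is a chief factor. By the first paragraph, $C_G(N)$ is a $p'$-group.

Suppose that the chief factor is abelian. By minimality $N$ is an $r$-group, with $r\ne p$ and $|N'|=r$. The map $x\mapsto x^r$ (or $x\mapsto x^4$ if $r=2$) is a homomorphism to the cyclic group $Z(N)$. Its kernel is not central, so equals $N$. Thus $N$ is of symplectic type.

Otherwise $N=N'$ is a central product of conjugate quasisimple groups. If $p\nmid |N|$, then (c) holds. If $p$ divides $|N|$, then $N$ is irreducible. A quasisimple factor $L$ is homogeneous because $N=LC_N(L)$, and it is $p$-exceptional. By Lemma \ref{mult} it is irreducible, whence $N=L$.
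\end{proof}

\begin{lemma}\label{proj}
In case {\rm (c)}, let $U$ be an irreducible $N$-submodule of $V$, regarded as a space over $K=\End_N(U)=\F_q$. Then $X=G/C_G(N)$ has order divisible by $p$, embeds in the normaliser of $N$ in $P\Gamma L(U)$, and has a $p'$-action on the points of $U$.
\end{lemma}

\begin{proof}
As $N$ is homogeneous, it spans a subalgebra $\mathcal A\cong\End_K(U)$ of $\End(V)$. Conjugation embeds $X$ in $\Aut(\mathcal A)=P\Gamma L(U)$, which permutes the points of $U$ as it permutes their annihilators in $\mathcal A$. For $u\in U^\sharp$, the group $G_u$ has $p'$-index and normalises the annihilator of $u$.
\end{proof}

In case (a), let $\omega$ generate $\F_{p^n}^*$ and let $\varphi$ be the Frobenius map.

\begin{lemma}\label{onedim}
Let $G\le\Gamma L_1(p^n)$ with $|G|_p=n/s>1$. Then $G$ is $p$-exceptional if and only if a conjugate of $G$ contains $\la\omega^{p^s-1},\varphi^s\ra$.
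\end{lemma}

\begin{proof}
After conjugation, $P=\la\varphi^s\ra$ is a Sylow subgroup of $G$. With $G_0=G\cap\la\omega\ra$, the group $G_0P$ is normal of $p'$-index in $G$. So $G$ is $p$-exceptional exactly when $P$ fixes every coset of $G_0$ in $\la\omega\ra$, that is, when $\omega^{p^s-1}\in G_0$.
\end{proof}

The remaining results of this section provide lower bounds for $\g$.

\begin{lemma}\label{HH}
Let $N\le GL(U)$ be an absolutely irreducible $r$-group of symplectic type in characteristic $p$, so that $\dim U=d=r^m$. If $t\in GL(U)$ has order $p$ and normalises $N$, and $\dim[\bN,t]=2k$, then
\[
\g(t)\ge(1-1/p)(r^m-r^{m-k}).
\]
\end{lemma}

\begin{proof}
Put $a=r^{m-k}$. Coset representatives of $Z(N)$ in $N$ form a basis of $\End(U)$. The element $t$ permutes the $d^2$ lines they span and centralises $a^2$ of them. So its centraliser in $\End(U)$ has dimension $(d^2+(p-1)a^2)/p$. This dimension is also $\sum_{i=1}^pf_i^2$, where $f_i$ counts the Jordan blocks of $t$ of size at least $i$. The numbers $\delta_i=f_i-d/p$ therefore satisfy $\sum\delta_i=0$ and $\sum\delta_i^2=(p-1)a^2/p$. By Cauchy--Schwarz, $\delta_1\le(p-1)a/p$. Finally $\g(t)=d-f_1$.
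\end{proof}

\begin{lemma}\label{green}
Let $Y$ be an absolutely irreducible module of dimension $d$ in characteristic $p$ for a group $L$ whose Sylow $p$-subgroup $P$ is a cyclic trivial intersection subgroup. A generator of $P$ has Jordan form $(J_a^u,J_{|P|}^b)$ with $a<|P|$, where $u$ is $0$ or an irreducible character degree of $N_L(P)/P$. In particular,
\[
\g(P)=d-u-b\ge(1-1/|P|)(d-u).
\]
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure. By the Green correspondence, the restriction of $Y$ to $N_L(P)$ is the sum of a projective module and at most one further indecomposable module. The latter is uniserial, its composition factors have equal dimensions, and its radical series is also its radical series for $P$. See \cite[\S\S5, 6, 10]{Alp}.
\end{proof}

If $S=L/Z(L)$ with $Z(L)$ a $p'$-group, then $u^2\le|N_S(P):P|$ in this lemma. Also $u\le1$ when $N_S(P)/P$ is cyclic.

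\begin{thm}\label{gen}
Let $S$ be a nonabelian finite simple group.

{\rm (i)} {\rm(\cite[Theorem A]{Gur}, \cite[\S\S6, 7]{BG})} Let $p$ divide $|S|$. If $p=2$, or if $S$ is alternating or sporadic, then two Sylow $p$-subgroups generate $S$.

{\rm (ii)} {\rm(\cite[\S\S3--5]{GS})} If $S$ is of Lie type and $x\in\Aut(S)$ has odd prime order, then $\alpha(S)$ conjugates of $x$ generate $\la S,x\ra$. Here $\alpha(S)=\max(k,3)$ if $S$ is classical with natural module of dimension $k$, and $\alpha(S)=\ell+3$ if $S$ is exceptional of untwisted rank $\ell$.
\end{thm}

Note that if $\alpha$ conjugates of $Q$ generate a group fixing no nonzero vector of a $d$-dimensional space, then $\g(Q)\ge d/\alpha$.

\section{Tensor products: components of order prime to $p$}\label{tensor}

In this section and the next we are in case (c) of Proposition \ref{red}, with the notation of Lemma \ref{proj}.

\begin{thm}\label{tensorthm}
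The group $N$ is not a product of quasisimple groups.
\end{thm}

\begin{proof}
Suppose that $N=L_1\cdots L_k$ is such a product, and let $S=L_1/Z(L_1)$. Then $p$ is odd, and if $p=3$ then $S$ is a Suzuki group. We have $U=U_1\otimes\cdots\otimes U_k$ over $K$, where $U_i$ is an absolutely irreducible $L_i$-module of dimension $m\ge2$, with $m\ge14$ if $p=3$. The group $X$ permutes the factors. For $u\in U$ and $I\subseteq\{1,\dots,k\}$, let $\rho_u(I)$ be the rank of $u$ as an element of $(\bigotimes_{i\in I}U_i)\otimes(\bigotimes_{i\notin I}U_i)$. The stabiliser of $\la u\ra$ preserves the function $\rho_u$.

Assume that a $p$-element $t$ has a cycle $\Delta=\{1,\dots,p\}$ on the factors. Let $u$ be the tensor product of a nonzero pure tensor on the factors outside $\Delta$ with
\[
\begin{array}{ll}
e_1\otimes e_1\otimes e_1+e_2\otimes e_1\otimes e_2+e_3\otimes e_2\otimes e_1&\mbox{if }p=3,\\[1mm]
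(e_1\otimes e_1+e_2\otimes e_2)\otimes(e_1^{\otimes(p-2)}+e_2^{\otimes(p-2)})&\mbox{if }p\ge5,
\end{array}
\]
where $e_1,e_2,\dots$ denotes a basis in each factor. Then $\Delta=\{i:\rho_u(\{i\})>1\}$. If $p=3$, then $\{1\}$ is the only singleton of rank $3$. If $p\ge5$, then $\{1,2\}$ is the only pair in $\Delta$ of rank $1$. So $X_{\la u\ra}$ preserves $\Delta$ and a nonempty proper subset of $\Delta$. By Lemma \ref{basic}(ii) with $H=X_\Delta$, the element $t$ preserves such a subset, a contradiction.

Hence all $p$-elements lie in the normal subgroup $B$ of $X$ that normalises every $L_i$. Considering pure tensors shows that $B$ has a $p'$-action on the points of each $U_i$. Take $t\in B$ of order $p$, acting nontrivially on $L_1$, say. As $p\nmid|S|$, the group $S$ is of Lie type over a field of order $r^p$, and $t$ induces a field automorphism \cite[Theorem 7.1.2]{GLS}. The image of $B$ in $P\Gamma L(U_1)$ embeds in $\Aut(S)\times\Aut(K)$. So Lemma \ref{count} and Theorem \ref{gen}(ii) give
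\[
p^{m/\alpha(S)}<|t^{\Aut(S)}|\quad\mbox{or}\quad p^{2m-2}\le2|t^{\Aut(S)}|,
\]
according as $t$ is linear on $U_1$ or not.

The lower bounds of \cite{LS} contradict this unless $S=Sz(8)$, $p=3$ and $t$ is linear. (The next smallest case is $S=L_2(32)$, with $p=5$ and $m\ge31$.) For $Sz(8)$ we have $C_S(t)=5{:}4$. Lemma \ref{green} for $L_1\la t\ra$ gives $\g(t)\ge\frac23(14-4)$ on $U_1$. But $3^7>1456=|t^{\Aut(S)}|$, contrary to Lemma \ref{count}.
\end{proof}

\section{Extraspecial normalizers: the $\mathcal C_6$ case}\label{c6}

\begin{thm}\label{c6thm}
If $N$ is of symplectic type, then $p=3$, $N=Q_8$ or $2^{1+4}_-$, and $G$ is transitive on $V^\sharp$.
\end{thm}

Here $d=\dim_KU=r^m$, and $K$ is generated by the scalars $Z(N)$. The group $X$ induces an irreducible subgroup $H$ of $GSp(\bN)$, so $O_r(H)=1$. The kernel of $X\to H$ is an $r$-group containing the inner automorphisms $\bN$, with index at most $2$. Hence, for $t\in X$ of order $p$,
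\begin{equation}\label{sizes}
|X|<r^{2m^2+3m+1},\qquad \nu_X(t)=|[\bN,t]|\cdot\nu_H(t).
\end{equation}
The element $t$ is linear exactly when it centralises $Z(N)$, which is automatic unless $p$ divides $r-1$. In that event, that is when $t$ is linear, we write $\dim[\bN,t]=2k$.

\subsection{Reductions}

Call a subspace of $\bN$ {\it split} if its preimage in $N$ is diagonalisable over $K$. If $r=2$ and $q\equiv3\pmod4$, this means totally singular for the quadratic form $x\mapsto x^2$. In all other cases it means totally isotropic. Let $w\in\{m-1,m\}$ be the dimension of the maximal split subspaces.

\begin{lemma}\label{split}
If $i\le w$ and $r^{w-i}\ne2$, then $H$ has a $p'$-action on the split subspaces of dimension $i$.
\end{lemma}

\begin{proof}
Let $B$ be the preimage of such a subspace, and $A\ge B$ the preimage of a maximal split subspace. The eigenspaces of $A$ are permuted regularly by $N/C_N(A)$. Those inside a fixed eigenspace of $B$ form an affine space $\Sigma$ of dimension $w-i$ over $\F_r$. Choose $u$ with nonzero components in all members of $\Sigma$ but one, and in no other eigenspace. (If $i=w$, take $u\ne0$ in the unique member.) The support of $u$ has size prime to $r$, and spans $\Sigma$ affinely because $|\Sigma|\ne2$.

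Let $x\in N$ fix $\la u\ra$. Then $x$ fixes a member of the support, so it centralises $A$. It has an eigenvalue in $K$, so it is diagonalisable and lies in $A$. Its eigenvalue is constant on the support, hence on $\Sigma$, and so $x\in B$. Thus $N_{\la u\ra}=B$, and $X_{\la u\ra}$ normalises $B$.
\end{proof}

\begin{lemma}\label{oddp}
Either $p=2$ or $(r,p)=(2,3)$.
\end{lemma}

\begin{proof}
Suppose not. Let $e$ be the order of $r$ modulo $p$, and let $t\in X$ have order $p$. We claim that $m\ge2e-1$, and that $k\ge e$ if $t$ is linear.

This is clear if $e=1$, so let $e\ge2$. Then $t$ is linear. It fixes a maximal split subspace $A$, and acts nontrivially on $A$ since $A^\perp/A$ has no automorphism of order $p$. Thus $[\bN,t]$ contains a split subspace of dimension $e$, and $k\ge e$. Put $j=e-1$ if $r$ is odd, and $j=\min(e-1,w-2)$ if $r=2$. By Lemma \ref{split}, $t$ fixes a split $j$-space, and it does so pointwise since $j<e$. As $C_{\bN}(t)\perp[\bN,t]$, we obtain $w\ge e+j$. For $r=2$ we have $e\ge3$, so this forces $j=e-1$. The claim follows.

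Since $r^e\ge p+1$, Lemmas \ref{count} and \ref{HH} now give, whether or not $t$ is linear,
\[
q^{r^m(p-1)/(p+1)}\le|X|<r^{2m^2+3m+1}.
\]
If $r=2$, then either $p=7$ and $m\ge5$, or $m\ge7$. The inequality fails, the closest case being $7^{24}>2^{66}$. If $r$ is odd, then $q>r$, so $r^m<2(2m^2+3m+1)$. For $r=3$ this is false, as $e\ge3$ and $m\ge5$. For $r\ge5$ it gives $m\le2$, whence $p$ divides $r-1$. This leaves $m=1$ and $(r,q)=(7,3^6)$ or $(11,5^5)$, where the displayed inequality again fails.
\end{proof}

\subsection{The case $p=2$}

\begin{lemma}\label{even}
The prime $p$ is odd.
\end{lemma}

\begin{proof}
Let $p=2$ and let $t\in X$ be an involution. If $t$ is linear, then
\[
q^{(r^m-r^{m-k})/2}<\nu_X(t)\le r^{2k}|Sp_{2m}(r):Sp_{2k}(r)\times Sp_{2m-2k}(r)|<2r^{2k+4k(m-k)}.
\]
If not, then $q=q_0^2$, the two eigenspaces of $t$ on $\bN$ are totally isotropic, and
\[
(q_0^d+1)/(q_0+1)\le\nu_X(t)\le r^m|Sp_{2m}(r):GL_m(r)|<2r^{m^2+2m}.
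\]
Here $q\equiv1\pmod r$ is a power of $2$. Either chain of inequalities forces $r=3$, $q=4$ and $m\le2$. The closest exclusions are $(r,m,k)=(3,3,1)$ in the first, where $4^9>2\cdot3^{10}$, and $(r,m)=(5,1)$ in the second, where $205>150$. The first also excludes $k=m=2$.

By Lemma \ref{split}, $H$ has odd orbits on the points of $\bN$. If $m=1$, it fixes one of the four points, contrary to irreducibility. So $m=2$ and $-1\notin H$. The group $O_2(H)$ fixes every point, so it consists of scalars and is trivial. A Sylow $2$-subgroup $T$ of $H\cap Sp_4(3)$ fixes a totally isotropic plane. It acts on this plane faithfully and without $-1$, so $|T|\le2$. Thus $H$ is soluble. As $O_2(H)=O_3(H)=1$, we get $H\le5{:}4$. Now $\nu_X(t)\le45$ by (\ref{sizes}), whereas the lower bounds above are $64$ and $171$.
\end{proof}

\subsection{The case $(r,p)=(2,3)$}

\begin{lemma}\label{three}
We have $q=3$. Either $N=Q_8$, or $N=2^{1+4}_-$ and $H\ge A_5$.
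\end{lemma}

\begin{proof}
Here $q=3$ or $9$. If $w=0$, then $N=Q_8$ and $q=3$, so assume that $w\ge1$. By Lemma \ref{split}, $O_3(H)$ fixes all maximal split subspaces. It therefore fixes their intersections, which include the split points. By irreducibility $O_3(H)=1$, and in particular $m\ge2$.

An element $t$ of order $3$ has centraliser $GU_k(2)\times Sp_{2m-2k}(2)$ in $Sp_{2m}(2)$. Lemmas \ref{count} and \ref{HH} yield
\begin{equation}\label{ineq3}
q^{\lceil\frac23(2^m-2^{m-k})\rceil}<4^k\,\nu_H(t)\le2^{k(4m-3k+3)}.
\end{equation}
This is false for $m\ge6$, so $m\le5$.

A Sylow $3$-subgroup $P$ of $H$ fixes a maximal split subspace. So it embeds in $GL_m(2)$ if $w=m$, and in $GL_{m-1}(2)\times O_2^-(2)$ otherwise. Hence $|P|\le9$, unless $(m,w)=(5,4)$ and $|P|=27$. In that event $P$ fixes no point of $\bN$, contrary to Lemma \ref{split}. Therefore
\begin{equation}\label{order}
|H|\mbox{ divides }2^{25}\cdot3^2\cdot5^2\cdot7\cdot11\cdot17\cdot31.
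\end{equation}
By Clifford's theorem, a nontrivial normal subgroup of $H$ acts on $\bN$ completely reducibly and without fixed points.

Suppose that $m=3$. If $w=3$ then $|P|=3$, and if $w=2$ then $7\nmid|H|$. So a minimal normal subgroup of $H$ is $C_5$, $C_7$, $A_5$, $A_6$ or $L_3(2)$. The nontrivial irreducible $\F_2$-modules of $C_5$, $A_5$ and $A_6$ have dimensions divisible by $4$, so it is $C_7$ or $L_3(2)$. Thus $w=3$ and $\bN=A\oplus A^*$, where $A,A^*$ are split, $H$ preserves $\{A,A^*\}$, and $H\ge7{:}3$. The $21$ vectors $a+a^*$, with $a\in A$ and $a^*\in A^*$ nonzero and perpendicular, form an orbit of split points. This contradicts Lemma \ref{split}.

Now let $m\in\{2,4,5\}$. If $O_s(H)\ne1$ for a prime $s\ge5$, then it has at most two homogeneous components on $\bN$. On each it generates a field of degree $4,5,8$ or $10$ over $\F_2$. So $P$ centralises the Fitting subgroup of $H$, and hence $H$ has a component $S$. By (\ref{order}), the list of simple groups in \cite{Atlas}, and $O_2(H)=O_3(H)=1$, this component is one of
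\[
A_c\ (5\le c\le8),\quad L_2(\ell)\ (\ell=7,8,11,16,17,31,32),\quad L_3(4),\ L_5(2),\ Sp_4(4),\ M_{11},\ M_{22}.
\]
It is normal in $H$ unless it is one of two copies of $A_5$. In each case some $t\in S$ of order $3$ has $\nu_H(t)<10^4$. If $m=5$, or $(m,q)=(4,9)$, then (\ref{ineq3}) gives $\nu_H(t)>4\cdot10^4$. If $(m,q)=(4,3)$, it gives $\nu_H(t)>180$. But then $S\le O_8^\pm(2)$, so $S$ is alternating or $L_2(\ell)$ with $\ell\in\{7,8,16,17\}$, and we can choose $t$ with $\nu_H(t)\le136$.

Thus $m=2$. Suppose that $q=9$. Then $P$ fixes a totally isotropic plane, so it fixes no point of $\bN$. However, an eigenspace of a noncentral element $x\in N$ has $10$ points. At most $6$ of them have stabiliser in $N$ larger than $\la x\ra Z(N)$. The stabiliser in $X$ of any other fixes the image of $x$ in $\bN$, a contradiction. So $q=3$. As $O_4^+(2)$ is soluble, $N=2^{1+4}_-$ and $H\ge\Om_4^-(2)=A_5$.
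\end{proof}

\begin{proof}[Proof of Theorem $\ref{c6thm}$]
By the last three lemmas, $K=\F_3$ and $|G|_3=3$. We have $V=U\otimes W$ and $G\le GL(U)\otimes GL(W)$. Suppose that $\dim W\ge2$, and let $t\in G$ have order $3$. Choose $t$-invariant planes $U_0\le U$ and $W_0\le W$, with $t$ nontrivial on $U_0$. The stabiliser of a tensor of rank $2$ in $U_0\otimes W_0$ lies in $Y=G_{U_0\otimes W_0}$. So $Y$ has a $3'$-action on these tensors, which we identify with $GL_2(3)$. It therefore has a $3'$-action on $GL_2(3)/Q_8\cong S_3$, where it acts through $S_3\times S_3$ by left and right multiplication. The image of $\la t\ra$ is a normal Sylow subgroup of the image of $Y$, so it acts trivially. But it acts by $x\mapsto axb$ with $a$ of order $3$, and $S_3$ has trivial centre.

Hence $V=U$. The group $Q_8$ is transitive on the nonzero vectors of $\F_3^2$. The group $2^{1+4}_-$ has five orbits of length $16$ on those of $\F_3^4$, one for each singular point of $\bN$, and $H$ permutes them transitively.
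\end{proof}

\section{$\mathcal C_9$ case I: two tests, and $\Lie(p)$}\label{c9}

In Sections \ref{c9}--\ref{lie}, $L\le GL_n(p)$ is quasisimple, irreducible and $p$-exceptional. Put $S=L/Z(L)$ and $K=\End_L(V)=\F_q$, and regard $V$ as a $K$-space of dimension $d$, so that $q^d=p^n$. Let $P$ be a Sylow $p$-subgroup. We refer to $V$ by the pair $(d,q)$.

Let $\Lie(p)$ consist of the simple groups of Lie type in characteristic $p$ other than $Sp_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ and ${}^2G_2(3)'$.

\begin{lemma}\label{liep}
If $\dim C_V(P)=1$, then either $L$ is transitive on $V^\sharp$, or $L=SL_2(5)$ and $(d,q)=(2,9)$. This applies whenever $S\in\Lie(p)$.
\end{lemma}

\begin{proof}
By Sylow's theorem $L$ is transitive on points, so $K^*L$ is transitive on $V^\sharp$. By Hering's theorem \cite[Appendix 1]{Lieb}, $L$ itself is transitive unless $L=SL_2(5)$, $d=2$ and $q\in\{9,19,29,59\}$. Of these, only $q=9$ has $p$ dividing $|L|$.

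If $S\in\Lie(p)$, then $L$ is a quotient of the simply connected group, because $O_p(L)=1$. So $\dim C_V(P)=1$ by \cite[Theorem 4.3]{Cur}.
\end{proof}

From now on $S\notin\Lie(p)$. If $p=2$, or $S$ is alternating or sporadic, put $\alpha=2$ and $\nu=\nu_S(P)$. Otherwise put $\alpha=\alpha(S)$, and let $\nu$ be the least value of $\nu_S(t)$ for $t$ of order $p$. Set
\[
\beta=\alpha\lfloor\log_p\nu\rfloor.
\]

\begin{lemma}\label{tests}
{\rm (i)} We have $q^{\lceil d/\alpha\rceil}<\nu$, and hence $n\le\beta$.

{\rm (ii)} Let $s$ divide the index of every maximal subgroup of $S$ of $p'$-index. Then $s$ divides $(q^d-1)/(q-1)$. In particular, the order $o$ of $p$ modulo $s$ divides $n$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{count}(i) and Theorem \ref{gen}. The stabiliser in $S$ of a point is a proper subgroup of $p'$-index. So $s$ divides the length of every orbit on points, giving (ii).
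\end{proof}

We apply these tests with the following published data.
\begin{itemize}
\item Normalisers and maximal subgroups are taken from \cite{Atlas}, as completed in \cite{BHR,NW,Wil}.
\item Lower bounds for $d$ are taken from \cite{LS,SZ} for groups of Lie type, from \cite{Jan} for sporadic groups, and from \cite{Jam,Wag} for alternating groups.
\item All modules with $d\le250$, with their fields $K$, are listed in \cite{HM}; see also \cite{JLPW}.
\end{itemize}

Each entry in the tables below gives a pair $(S,p)$, the bound $\beta$, an integer $s$ as in (ii), and the order $o$. If $o>\beta$, the pair is eliminated at once. Otherwise one looks up the modules with $n\le\beta$ and $o\mid n$. The last column records those that pass both tests.

For example, $J_3$ has $130815$ Sylow $2$-subgroups, so $\beta=32$. Its maximal subgroups of odd index have indices $26163$ and $43605$. Both are multiples of $323$, and $2$ has order $72$ modulo $323$.

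\section{$\mathcal C_9$ case II: Alternating groups}\label{alt}

\begin{thm}\label{altthm}
If $S=A_c$ and $L$ is not transitive on $V^\sharp$, then either $L=A_c$ is as in Theorem $\ref{main}${\rm (iii)(a)}, or $L=SL_2(5)$ and $(d,q)=(2,9)$.
\end{thm}

\begin{lemma}\label{deleted}
On its deleted permutation module, $A_c$ $(c\ge5)$ is $p$-exceptional if and only if $p=2$ and $c=2^a-1$ or $2^a-2$.
\end{lemma}

\begin{proof}
Let $p$ be odd with $p\le c$. If $p\mid c$, use the orbit of $e_1-e_2$, of length $c(c-1)$. Otherwise take a vector with $h=(p+1)/2$ entries $1$, with $h$ entries $-1$, and with all other entries $0$. Its $S_c$-orbit has length $c!/(h!^2(c-p-1)!)$, a multiple of $p$.

Let $p=2$. For odd $c$, the orbit lengths run through the numbers $\binom cj$, and these are all odd exactly when $c+1$ is a power of $2$. For $c=2m$, the orbit of $e_1+e_2$ is odd only if $m$ is odd. The lengths are then $\binom{2m}{2j}\equiv\binom mj\pmod2$ for $2j<m$. These are all odd exactly when $m+1$ is a power of $2$.
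\end{proof}

\begin{proof}[Proof of Theorem $\ref{altthm}$]
Assume that $V$ is not the deleted permutation module. For $c\ge34$ we have $d\ge c(c-5)/4>\beta$ by \cite{Jam,Wag}. For $c\le33$ we have $\beta\le250$, and \cite{HM} applies.

If $p=2$, the condition $n\le\beta$ leaves the following groups.
\[
\begin{array}{|l|r|r|r|l|}
\hline
S&\beta&s&o&(d,q)\\
\hline
A_6&10&15&4&\\
A_7&16&1&1&(4,2),\ (6,4),\ (14,2)\\
A_9&22&9&6&\\
A_{10}&26&45&12&\\
A_{11}&34&11&10&\\
A_{12}&36&55&20&\\
\hline
\end{array}
\]
The group $A_7$ is transitive on the nonzero vectors of $(4,2)$. The module $(14,2)$ consists of the graphs on seven vertices with even degrees and an even number of edges. The hexagons form an orbit of length $420$. The module $(6,4)$ for $3.A_7$ is unitary. The orthogonal projections onto the members of an orbit $\Delta$ of nonisotropic points add up to a scalar. Taking traces in dimension $6$ shows that $|\Delta|$ is even.

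If $p=3$, then apart from $SL_2(5)$ on $(2,9)$ we have $L=2.A_c$ and $q=3$. Here $d=8$ for $c=8,9$, and $d=16$ for $c=10,11,12$. For $c=9$, Lemma \ref{tests}(ii) fails with $s=280$. In the other cases, restrict to the preimage $SL_2(3)\circ SL_2(3)$ of $A_4\times A_4$. Each composition factor is the tensor product of the two natural modules, on which a Sylow $3$-subgroup fixes only one point. So $\g(P)\ge3d/4$. This contradicts Lemma \ref{count}, as $3^6>280=\nu(A_8)$ and $3^{12}>246400=\nu(A_{12})$.

If $p\ge5$, then $(c,d,q)$ is one of
\[
(6,4,5),\quad(7,3,25),\quad(7,4,7),\quad(9,8,7),\quad(9,8,5),\quad(10,8,5),
\]
with $\nu=36,126,120,4320,756,4536$ respectively. The second fails Lemma \ref{tests}(i). In the first, third and fourth, Lemma \ref{green} with $u\le1$ gives $\g(P)=3,3,6$. In the last two, the restriction to $2.A_6$ has two composition factors of dimension $4$, so $\g(P)\ge6$ by the first case. Each time $q^{\g(P)}>\nu$.
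\end{proof}

\section{$\mathcal C_9$ case III: Sporadic groups}\label{spor}

\begin{thm}\label{sporthm}
If $S$ is sporadic, then $L=M_{11}$ or $M_{23}$, acting as in Theorem $\ref{main}${\rm (iii)(d), (e)}.
\end{thm}

\begin{proof}
By \cite{Jan,HM}, the condition $n\le\beta$ leaves the pairs in Table \ref{sportab} and three further modules: $(10,7)$ for $2.M_{22}$, $(23,7)$ for $Co_2$, and $(24,11)$ for $2.Co_1$. In these three cases $|P|=p$ and $|N_S(P):P|=3,48,60$. Lemma \ref{green} gives $\g(P)\ge8,15,16$, whereas $\lfloor\log_p\nu\rfloor=5,13,15$. It remains to treat the modules recorded in the table.

\begin{table}[ht]
\caption{Sporadic groups}\label{sportab}
{\small
\[
\begin{array}{|l|c|r|r|r|c||l|c|r|r|r|c|}
\hline
S&p&\beta&s&o&(d,q)&S&p&\beta&s&o&(d,q)\\
\hline
M_{11}&2&16&11&10&(10,2)&M_{11}&3&6&11&5&(5,3)\\
M_{12}&2&20&495&60&&M_{12}&3&12&220&20&\\
M_{22}&2&22&77&30&&M_{24}&3&24&23&11&(22,3)\\
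M_{23}&2&32&23&11&(11,2)&J_2&3&14&20&4&\\
M_{24}&2&34&253&110&&Suz&3&28&2080&24&\\
J_1&2&20&209&90&&Co_3&3&28&115&44&\\
J_2&2&20&105&12&(6,4)&Co_2&3&38&92&22&\\
J_3&2&32&323&72&&Co_1&3&52&161&66&\\
HS&2&32&825&20&(20,2)&J_2&5&8&1008&12&\\
McL&2&44&25&20&&Suz&5&24&891&270&\\
Suz&2&48&297&90&&Co_2&5&26&23&22&\\
Ru&2&46&725&140&&Co_1&5&40&253&110&\\
Co_3&2&56&253&110&&Suz&7&20&11&10&\\
Co_2&2&54&575&220&&Co_1&7&34&253&110&\\
Co_1&2&80&2025&540&&Suz&13&16&11&10&\\
Fi_{22}&2&56&243&162&&Co_1&13&26&23&11&\\
\hline
\end{array}
\]}
\end{table}

The modules $(10,2)$ for $M_{11}$ and $(22,3)$ for $M_{24}$ are deleted permutation modules. The vectors $e_1+e_2+e_3+e_4$ and $e_1-e_2$ have orbits of lengths $330$ and $552$ respectively.

For $J_2$, the orbit lengths on the $1365$ points are odd multiples of $315$ or $525$. They must be $315,525,525$. The corresponding maximal subgroups contain Sylow $2$-normalisers, so $P$ fixes exactly three points. No space over $\F_4$ has three points.

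The maximal subgroups of odd index in $HS$ are $4^3{:}L_3(2)$ and $4.2^4{:}S_5$. An element $x$ in class $5C$ has centraliser $E\cong5^2$, so it lies in neither. Hence $C_V(x)=0$. Five of the six subgroups of order $5$ in $E$ are conjugate to $\la x\ra$. By coprime action the sixth acts trivially on $V$, which is impossible.

Finally, $M_{11}$ and $M_{23}$ each have two modules of the indicated size. One is a subcode of codimension $1$ in the perfect Golay code of length $11$ or $23$. It has an orbit of $66$ points of weight $6$, or of $506$ words of weight $8$, and is excluded. The other is the quotient of $\F_3^{11}$ or $\F_2^{23}$ by the perfect code. Its vectors are represented uniquely by the words of weight at most $2$, or at most $3$. The words of each such weight form one orbit, giving the stated lengths.
\end{proof}

\section{$\mathcal C_9$ case IV: $\Lie(p')$}\label{lie}

Here $S$ is of Lie type, is not alternating, and is not in $\Lie(p)$.

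\begin{thm}\label{liethm}
If $L$ is not transitive on $V^\sharp$, then $L=L_2(11)<GL_5(3)$, with orbit lengths $1,11,11,55,55,110$.
\end{thm}

This follows from the next four lemmas.

\begin{table}[ht]
\caption{Groups of Lie type}\label{lietab}
{\small
\[
\begin{array}{|l|c|r|r|r|c||l|c|r|r|r|c|}
\hline
S&p&\beta&s&o&(d,q)&S&p&\beta&s&o&(d,q)\\
\hline
L_2(11)&2&10&11&10&(10,2)&L_3(4)&3&18&56&6&\\
L_2(13)&2&12&91&12&(6,4)&L_5(2)&3&40&31&30&(30,3)\\
L_2(17)&2&14&153&24&&U_5(2)&3&20&176&20&\\
L_2(23)&2&18&253&110&&U_6(2)&3&60&1408&160&\\
L_2(25)&2&18&65&12&(12,2)&Sp_4(4)&3&28&17&16&\\
L_2(31)&2&16&465&20&&PSp_4(5)&3&28&325&60&\\
L_2(41)&2&24&287&60&&Sp_6(2)&3&30&28&6&\\
L_3(3)&2&16&13&12&(12,2)&Sp_8(2)&3&56&17&16&\\
L_4(3)&2&30&117&12&&\Om_8^+(2)&3&30^*&1120&24&\\
U_3(3)&2&14&63&6&(6,2)&\Om_8^-(2)&3&48&17&16&\\
U_3(5)&2&24&175&60&&G_2(4)&3&30&416&24&\\
U_4(3)&2&28&567&54&&{}^3D_4(2)&3&70&1792&192&\\
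PSp_4(5)&2&28&325&60&&{}^2F_4(2)'&3&70&1600&80&\\
PSp_4(7)&2&38&1225&420&&F_4(2)&3&119&256&64&\\
PSp_4(9)&2&44&81&54&&Sp_8(2)&5&72&8&2&\\
PSp_6(3)&2&38&81&54&&\Om_8^+(2)&5&56&12096&144&\\
PSp_8(3)&2&80&243&162&&G_2(4)&5&40&32&8&\\
G_2(3)&2&32&351&36&&{}^2F_4(2)'&5&49&1152&96&\\
{}^2F_4(2)'&2&26&585&12&&F_4(2)&5&112&256&64&\\
&&&&&&{}^3D_4(2)&7&35&2304&96&\\
&&&&&&F_4(2)&7&91&256&32&\\
\hline
\end{array}
\]}
\end{table}

\begin{lemma}\label{lietwo}
If $p=2$, then $L=U_3(3)$ is transitive on the nonzero vectors of $\F_2^6$.
\end{lemma}

\begin{proof}
By \cite{LS,SZ,HM}, the condition $n\le\beta$ leaves the left half of Table \ref{lietab}. The module recorded for $U_3(3)=G_2(2)'$ is the transitive one.

The modules for $L_3(3)$ and $L_2(11)$ are deleted permutation modules of degrees $13$ and $11$. In the first, $e_1+e_2$ has an orbit of length $78$. In the second, $P$ has five orbits on the coordinates, so $\g(P)=6$, and $2^6>55=\nu$.

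Let $S=L_2(r)$ with $r=13$ or $25$, so that $d=(r-1)/2$. A split torus $T=T_2\times C_3$ has order $d$. It permutes regularly the $d$ eigenspaces of a unipotent subgroup over the algebraic closure. So $V$ is the regular $KT$-module, and $C_V(T_2)$ is the regular $KC_3$-module. We may take $P=T_2\la x\ra$, where $x$ inverts $T$. Then $\dim C_V(P)\le2$. This contradicts Lemma \ref{count}, as $4^4>91$ and $2^{10}>975$.
\end{proof}

For the rest of the section $p$ is odd.

\begin{lemma}\label{ltwo}
Theorem $\ref{liethm}$ holds if $S=L_2(r)$.
\end{lemma}

\begin{proof}
Lemma \ref{green} applies with $u\le2$. Also $\nu_S(P)\le r(r+1)/2$ and $d\ge(r-1)/(2,r-1)$. Lemma \ref{count} then forces $p=3$, together with $r\in\{7,11\}$ and $d\le6$, or $r=13$ and $d\le8$. Here $|P|=3$, and $\nu=28,55,91$ respectively. If $3\mid d$, then $u=0$ and $\g(P)=2d/3$.

Among the modules in \cite{JLPW}, only $(5,3)$ for $r=11$, and $(6,3)$ and $(7,3)$ for $r=13$, now satisfy Lemma \ref{count}. The group $SL_2(13)$ is transitive on the nonzero vectors of $(6,3)$. The module $(7,3)$ fails Lemma \ref{tests}(ii) with $s=7$.

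The two modules $(5,3)$ for $L_2(11)$ are interchanged by an automorphism, so we may take $V$ to be $\F_3^{11}$ modulo the Golay code. The coordinate stabiliser $A_5$ is perfect, so with suitable signs $L$ permutes the basis vectors, and it does so $2$-transitively. The nonzero orbits are those of $\pm e_1$, $\pm(e_1+e_2)$ and $e_1-e_2$.
\end{proof}

\begin{lemma}\label{families}
The group $S$ is not $U_k(2)$ with $k\ge7$, nor $PSp_{2k}(3)$ with $k\ge4$.
\end{lemma}

\begin{proof}
In these cases $L$ has a subgroup $Q{:}R$ equal to $2^{1+2(k-2)}{:}SU_{k-2}(2)$ or $3^{1+2(k-1)}{:}Sp_{2k-2}(3)$. Suppose that $p$ divides $|R|$. Take $t\in R$ of order $p$ with the largest possible fixed space on the natural module. Apply Lemma \ref{HH} to an absolutely irreducible constituent of $Q\la t\ra$ on which $Z(Q)$ acts nontrivially.

For $U_k(2)$ and $p=3$, this gives $\g(t)\ge2^{k-3}$, while $\nu_S(t)<2^{4k-6}$. For $U_k(2)$ and $p\ge5$, it gives $\g(t)\ge3\cdot2^{k-4}$. For $PSp_{2k}(3)$ it gives $\g(t)\ge\frac89(1-1/p)3^{k-1}$. In the last two cases $p^{\g(t)}>|S|$, except possibly for $PSp_8(3)$ with $p=5$. There $\g(t)\ge20$ and $\nu_S(t)<10^{11}$. So Lemma \ref{count} is always violated.

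If $p\nmid|R|$, then $p\ge7$ and $P$ is cyclic. Its nontrivial elements have the same maximal torus as centraliser, and this torus has index at most $2k$ in $N_L(P)$. So Lemma \ref{green} applies with $u\le2k$. Since $d\ge(2^k-2)/3$ or $d\ge(3^k-1)/2$ respectively, we get $p^{\g(P)}>|S|$.
\end{proof}

\begin{lemma}\label{rest}
No other group $S$ occurs for odd $p$.
\end{lemma}

\begin{proof}
By \cite{LS,SZ,HM}, the condition $n\le\beta$ confines $S$ to the list
\[
\begin{array}{l}
L_3(4),\ L_5(2),\ L_6(2),\ U_3(3),\ U_3(4),\ U_4(2),\ U_4(3),\ U_5(2),\ U_5(3),\ U_6(2),\\
Sp_4(4),\ PSp_4(5),\ Sp_6(2),\ PSp_6(3),\ Sp_8(2),\ \Om_7(3),\ \Om_8^\pm(2),\\
Sz(8),\ G_2(3),\ G_2(4),\ {}^3D_4(2),\ {}^2F_4(2)',\ F_4(2).
\end{array}
\]
The pairs that satisfy this condition and have $|P|>p$ form the right half of Table \ref{lietab}. In the starred entry we have used $\alpha=5$. This is valid because a class with $\nu=1120$ contains the $3$-cycles of a maximal subgroup $A_9$, and four of these generate $A_9$. The only module recorded is the deleted permutation module of degree $31$ for $L_5(2)$. There $e_1-e_2$ has an orbit of length $930$.

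Now let $|P|=p$. Lemmas \ref{count} and \ref{green}, with $u^2\le|N_S(P):P|$, leave only the modules in the next table. For each, the structure of $N_L(P)/P$ gives the stated bound on $u$. The Jordan form in Lemma \ref{green} then gives the stated bound on $\g(P)$.
\[
\begin{array}{|l|l|c|c|r|}
\hline
S&(d,q)&u\le&\g(P)\ge&\nu\\
\hline
U_3(4)&(12,3)&1&8&2080\\
U_4(2)&(4,25)&1&3&1296\\
U_5(2)&(10,5)&1&8&228096\\
Sp_6(2)&(8,5)&2&6&12096\\
Sp_6(2)&(7,7)&1&6&34560\\
PSp_6(3)&(13,25),\ (14,25)&3&8&9552816\\
PSp_6(3)&(13,7)&2&10&54587520\\
G_2(4)&(12,7)&2&9&1996800\\
\hline
U_4(3)&(6,7)&1&5&155520\\
U_4(2)&(6,5)&1&4&1296\\
Sp_6(2)&(7,5)&2&4&12096\\
\Om_8^+(2)&(8,7)&1&6&4147200\\
\hline
\end{array}
\]
In the upper part $q^{\g(P)}>\nu$. For $U_4(3)$ we have $\dim C_V(P)=1$, so $L$ would be transitive by Lemma \ref{liep}. But $43$ divides $7^6-1$ and not $|L|$.

In the last three rows, $V=\Lambda/p\Lambda$ for the root lattice $\Lambda$ of type $E_6$, $E_7$ or $E_8$, and $L$ has index $2$ in the Weyl group. That group has an orbit of $270$ vectors of norm $4$, of $10080$ vectors of norm $12$, or of $6720$ vectors of norm $6$, respectively. The nonzero vectors of $p\Lambda$ have norm at least $2p^2$, so the vectors in this orbit remain distinct in $V$. Hence $L$ has an orbit of length divisible by $p$.
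\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Apply Proposition \ref{red}. In case (a), conclusion (ii) holds by Lemma \ref{onedim}. In case (c), conclusion (i) holds by Theorems \ref{tensorthm} and \ref{c6thm}.

In case (b), let $L$ be the normal quasisimple subgroup, and assume that $G$ is not transitive on $V^\sharp$. By Lemma \ref{liep} and Theorems \ref{altthm}, \ref{sporthm} and \ref{liethm}, $L$ is $A_c$, $SL_2(5)$, $L_2(11)$, $M_{11}$ or $M_{23}$, on the module named in (iii).

For $A_c$, the normaliser in $GL(V)$ is $S_c$, giving (a). The group $SL_2(5)$ has normaliser inside $\Gamma L_2(9)$, and has two orbits of length $40$ on $V^\sharp$. These must also be the orbits of $G$, giving (b). For $L_2(11)$ and $M_{11}$ the normaliser is $\pm L$, and for $M_{23}$ it is $L$. The orbit lengths in (c), (d) and (e) now follow from Theorems \ref{sporthm} and \ref{liethm}. \qed

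\end{document}
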